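\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Extreme projections of the regular simplex]{Extreme projections of the regular simplex via entropies of sums of exponential random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the smallest volume of a $k$-dimensional orthogonal projection of the regular $n$-simplex, together with all minimisers, for every $n$ and $k$. This proves the minimum part of a conjecture of Filliman from 1990. We also prove the maximum part when $k+1$ divides $n+1$. The main tool is a lower bound on the entropy of sums of exponential random variables with vector weights.
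\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 52A40; Secondary 60E15, 94A17.

\noindent {\em Key words. Regular simplex, projections, entropy, exponential distribution, weighted sums}
\end{footnotesize}

\bigskip

\section{Introduction}

Let $\Delta_n=\conv\{e_1,\dots,e_{n+1}\}$ be the regular simplex in $\R^{n+1}$. It lies parallel to the hyperplane $\one^\perp$, where $\one=(1,\dots,1)$. For a subspace $F$ of $\one^\perp$, let $P_F$ be the orthogonal projection onto $F$. Among subspaces of a given dimension, which ones make the shadow $P_F\Delta_n$ smallest, and which make it largest?

There are natural candidates. Split the coordinates into $k+1$ nonempty blocks of sizes $w_1,\dots,w_{k+1}$. Let $F$ be the $k$-dimensional space of vectors in $\one^\perp$ that are constant on each block, and let $F'$ be its orthogonal complement in $\one^\perp$. Then $P_F\Delta_n$ is a simplex, $P_{F'}\Delta_n$ is a direct sum of regular simplices, and
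\begin{equation}\label{eq:blocks}
\vol_k(P_F\Delta_n)=\frac{1}{k!}\sqrt{\frac{n+1}{w_1\cdots w_{k+1}}},\qquad
\vol_{n-k}(P_{F'}\Delta_n)=\frac{\sqrt{w_1\cdots w_{k+1}}}{(n-k)!}.
\end{equation}
We call $F$ \emph{balanced} if the block sizes differ by at most one. Filliman's conjecture \cite{Fil} says that a balanced $F$ gives the smallest $k$-dimensional projection, and that its complement $F'$ gives the largest $(n-k)$-dimensional one.

Filliman confirmed this for certain values of $n$ and $k$. The smallest one-dimensional projection is the width of the simplex, for which see \cite{Al}. Pandis \cite{Pan} recently revisited the hyperplane case and recorded the general statement as a conjecture. For the minimum, the best general tool has been Barthe's reverse Brascamp--Lieb inequality \cite{Bar}. It gives the bound one would expect if the $w_j$ were allowed to be real numbers. That bound is sharp when $k+1$ divides $n+1$, but otherwise it may be off by a factor exponential in $n$. The same divisibility obstacle arises for maximal sections of the cube, see \cite{Ball, IT}, the survey \cite{NT} and the recent preprint \cite{Vu}.

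Our main aim is to overcome this obstacle and prove the minimum part of the conjecture for all $n$ and $k$. We borrow the first step of the method which Chasapis, Singh and Tkocz \cite{CST} used for weighted sums of gamma random variables. That method has two steps. First, as in \cite{BNZ,Yu}, the entropy $h(Y)=-\int f\log f$ of a sum $Y$ with density $f$ is compared with an explicit density $q$ through
\begin{equation}\label{eq:gibbs}
h(Y)\leq \E[-\log q(Y)].
\end{equation}
Second, the resulting logarithmic expression is written as a mixture of exponentials, and the required inequality is checked for one exponential at a time. Here the weights are vectors, the summands are coupled as in Barthe's transport argument \cite{Bar}, and the volume of the shadow is the normalising constant of $q$. A step resembling the second is carried out with imaginary exponentials. It produces a remainder term in Barthe's bound, which turns out to be large enough to pay for rounding the $w_j$ to integers.

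We also treat the maximum. A dual argument gives the bound corresponding to real $w_j$, which settles this part of the conjecture when $k+1$ divides $n+1$. We do not settle the maximum for the other values of $k$.

The results are stated in Section 2 and proved in Section 3.

\section{Results}

For integers $N\geq r\geq 1$, let $\Pi(N,r)$ be the largest product of $r$ positive integers with sum $N$. It is attained when the factors differ by at most one, so
\begin{equation}\label{eq:Pi}
\Pi(N,r)=m^r\left(1+\frac1m\right)^{N-mr},\qquad m=\lfloor N/r\rfloor.
\end{equation}

\subsection{Projections of the simplex}

Our main result is the following.

\begin{theorem}\label{thm:min}
Let $1\leq k\leq n$. For every $k$-dimensional subspace $F$ of $\one^\perp$,
\[
\vol_k(P_F\Delta_n)\geq \frac{1}{k!}\sqrt{\frac{n+1}{\Pi(n+1,k+1)}},
\]
with equality if and only if $F$ is balanced.
\end{theorem}

In the opposite direction we have the following bound.

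\begin{theorem}\label{thm:max}
Let $1\leq k\leq n-1$. For every $(n-k)$-dimensional subspace $F'$ of $\one^\perp$,
\[
\vol_{n-k}(P_{F'}\Delta_n)\leq \frac{1}{(n-k)!}\left(\frac{n+1}{k+1}\right)^{(k+1)/2}.
\]
If $k+1$ divides $n+1$, equality holds for the complement of a balanced subspace.
\end{theorem}

Thus both parts of Filliman's conjecture hold when $k+1$ divides $n+1$.

\begin{remark}\label{rem:gap}
For other $k$, the bound of Theorem \ref{thm:max} exceeds the conjectured maximum by a factor of at most $\exp\big(\frac{k+1}{16m^2}\big)$, where $m=\lfloor\frac{n+1}{k+1}\rfloor$ (see Remark \ref{rem:eta}). It is therefore asymptotically sharp for $k=o(n^{2/3})$.
\end{remark}

Both theorems are special cases of linearly invariant inequalities. For a system $x=(x_1,\dots,x_N)$ of vectors in $\R^r$, put
\[
V(x)=r!\,\vol_r\big(\conv\{0,x_1,\dots,x_N\}\big),\qquad D(x)=\det\Big(\sum_{j=1}^N x_jx_j^\top\Big).
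\]

\begin{theorem}\label{thm:VD}
If $x_1,\dots,x_N$ span $\R^r$, then
\begin{equation}\label{eq:lower}
D(x)\leq \Pi(N,r)\,V(x)^2,
\end{equation}
and, when $N>r$,
\begin{equation}\label{eq:upper}
V(x)^2\leq \left(\frac{N}{N-r}\right)^{N-r}D(x).
\end{equation}
\end{theorem}

\begin{remark}
Take $x_j=(a_j,1)$ with $a_j\in\R^k$. By the Cauchy--Binet formula, \eqref{eq:lower} becomes a Tur\'an-type statement. If the convex hull of $a_1,\dots,a_N$ has volume $1$, then the squared volumes of the $\binom{N}{k+1}$ simplices spanned by these points add up to at most $\Pi(N,k+1)$. Equality holds when the points are distributed as evenly as possible over the vertices of a simplex.
\end{remark}

\subsection{Entropy of sums of exponentials}

We call the system $x$ \emph{isotropic} if $\sum_j x_jx_j^\top=I$. For an isotropic system of nonzero vectors, we write
\[
c_j=|x_j|^2,\qquad u_j=\frac{x_j}{|x_j|},\qquad p_{jl}=\scal{x_j}{x_l},\qquad \rho_{jl}=\scal{u_j}{u_l},
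\]
and
\[
\delta(x)=\sum_{j,l=1}^N p_{jl}^2\,(1-|\rho_{jl}|).
\]
Note that $\delta(x)=0$ exactly when any two of the vectors are parallel or orthogonal.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and set
\[
Q=1-\Phi,\qquad T=-\log Q,\qquad H=T'=\varphi/Q.
\]
The map $T$ sends a standard Gaussian random variable to a standard exponential one.

\begin{theorem}\label{thm:ent}
Let $x$ be an isotropic system of nonzero vectors in $\R^r$ and let $G$ be a standard Gaussian vector in $\R^r$. For the standard exponential random variables $X_j=T(\scal{G}{u_j})$, we have
\[
h\Big(\sum_{j=1}^N c_jX_jx_j\Big)\geq r+\frac12\sum_{j=1}^N c_j\log c_j+\frac{\sqrt2}{2\pi}\,\delta(x).
\]
\end{theorem}

\begin{corollary}\label{cor:vol}
For every isotropic system $x$ of nonzero vectors,
\[
2\log V(x)\geq \sum_{j=1}^N c_j\log c_j+\frac{\sqrt2}{\pi}\,\delta(x).
\]
\end{corollary}

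Without the term $\delta(x)$, this is the bound given by Barthe's inequality. The size of the constant matters: we have $\sqrt2/\pi=0.4501\ldots$, and our proof of \eqref{eq:lower} needs $0.444$.

\section{Proofs}

For an isotropic system, the Gram matrix $P=(p_{jl})$ is an orthogonal projection of rank $r$. We shall often use the resulting identities
\begin{equation}\label{eq:iso}
\sum_j c_j=r,\qquad \sum_l p_{jl}^2=c_j,\qquad \sum_l c_l\rho_{jl}^2=1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ent}}

Let
\[
\psi(s)=e^{-|s|}-1+|s|.
\]
Since $\psi(0)=\psi'(0)=0$ and $\psi''(s)=e^{-|s|}$ is the characteristic function of the Cauchy law, we have
\begin{equation}\label{eq:mix}
\psi(s)=\int_\R(1-\cos\omega s)\,\dd\nu(\omega),\qquad \dd\nu(\omega)=\frac{\dd\omega}{\pi\omega^2(1+\omega^2)}.
\end{equation}

The first lemma adds a remainder to the determinant inequality of Ball and Barthe \cite{Ball,Bar}. A different stability version of that inequality was given by B\"or\"oczky and Hug \cite{BH}.

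\begin{lemma}\label{lm:det}
For an isotropic system $x$ and positive numbers $t_1,\dots,t_N$,
\[
\log\det\Big(\sum_j t_jx_jx_j^\top\Big)\geq\sum_j c_j\log t_j+\frac12\sum_{j,l}p_{jl}^2\,\psi(\log t_j-\log t_l).
\]
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_r$ be the eigenvalues of $\sum_j t_jx_jx_j^\top$, with orthonormal eigenvectors $f_1,\dots,f_r$. The vectors $v_a=(\scal{x_j}{f_a})_{j\leq N}$, $a\leq r$, form an orthonormal basis of the range of $P$. Moreover, $\sum_a v_a(j)^2=c_j$ and $\sum_j t_jv_a(j)^2=\mu_a$. Hence
\begin{align*}
\sum_a\log\mu_a-\sum_j c_j\log t_j&=\sum_{a,j}v_a(j)^2\Big(\frac{t_j}{\mu_a}-1-\log\frac{t_j}{\mu_a}\Big)\\
&\geq\sum_{a,j}v_a(j)^2\,\psi\Big(\log\frac{t_j}{\mu_a}\Big),
\end{align*}
because $e^s-1-s\geq\psi(s)$ for all real $s$. By \eqref{eq:mix}, it suffices to show that for each $\omega\in\R$,
\begin{equation}\label{eq:cos}
2\sum_{a,j}v_a(j)^2\Big(1-\cos\Big(\omega\log\frac{t_j}{\mu_a}\Big)\Big)\geq\sum_{j,l}p_{jl}^2\Big(1-\cos\Big(\omega\log\frac{t_j}{t_l}\Big)\Big).
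\end{equation}
Let $Z$ be the diagonal unitary matrix with entries $t_j^{i\omega}$. The left side of \eqref{eq:cos} equals $\sum_a|Zv_a-\mu_a^{i\omega}v_a|^2$. Since $(I-P)v_a=0$, this is at least
\[
\sum_a|(I-P)Zv_a|^2=r-\tr(PZ^*PZ).
\]
As $\sum_{j,l}p_{jl}^2=r$, the last expression is the right side of \eqref{eq:cos}.
\end{proof}

Next we average the remainder. Put $\ell=\log H$. This function is increasing, since $\ell'(s)=H(s)-s>0$, and it satisfies $|\ell(s)|\leq C(1+s^2)$.

\begin{lemma}\label{lm:gauss}
Let $g,g'$ be jointly Gaussian standard random variables with correlation $\rho$. For every $a\in\R$,
\[
\E\,\psi\big(a+\ell(g)-\ell(g')\big)\geq\frac{\sqrt2}{\pi}(1-|\rho|).
\]
\end{lemma}

\begin{proof}
Fix $\omega$, and let $f=e^{i\omega\ell}$ and $\beta=|\E f(g)|^2$. Expanding $f$ in Hermite polynomials gives Gebelein's inequality \cite{Geb},
\[
\big|\E f(g)\overline{f(g')}\big|\leq\beta+|\rho|(1-\beta).
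\]
Thus $\E\big[1-\cos\omega(a+\ell(g)-\ell(g'))\big]\geq(1-|\rho|)(1-\beta)$. If $g''$ is an independent copy of $g$, then $1-\beta=\E\big[1-\cos\omega(\ell(g)-\ell(g''))\big]$. Integrating against $\nu$, we get
\[
\E\,\psi\big(a+\ell(g)-\ell(g')\big)\geq(1-|\rho|)\,\E\,\psi\big(\ell(g)-\ell(g'')\big).
\]

It remains to estimate the last expectation. Since $s\Phi(s)Q(s)$ is odd,
\[
\E|\ell(g)-\ell(g'')|=2\int_\R\ell'\,\Phi Q=2\int_\R\varphi\,\Phi=1.
\]
Therefore, using $\varphi/H=Q$ and $\int_s^\infty Q=\varphi(s)-sQ(s)$,
\begin{align*}
\E\,\psi\big(\ell(g)-\ell(g'')\big)&=\E\, e^{-|\ell(g)-\ell(g'')|}=2\int_\R\varphi(s)H(s)\int_s^\infty Q(t)\,\dd t\,\dd s\\
&=2\int_\R\frac{\varphi^3}{Q}-2\int_\R s\,\varphi(s)^2\,\dd s=\int_\R\frac{\varphi^3}{\Phi Q}.
\end{align*}
In the last step we symmetrised the first integral and used $1/Q+1/\Phi=1/(\Phi Q)$. The square $[-|s|,|s|]^2$ contains the centred disc of radius $|s|$. Comparing their Gaussian measures gives
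\[
4\Phi(s)Q(s)=1-(2\Phi(s)-1)^2\leq e^{-s^2/2}.
\]
Consequently,
\[
\int_\R\frac{\varphi^3}{\Phi Q}\geq\frac{4}{\sqrt{2\pi}}\int_\R\varphi^2=\frac{\sqrt2}{\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
The sum in question is $Y=\Theta(G)$, where
\[
\Theta(z)=\sum_j c_j\,T(\scal{z}{u_j})\,x_j.
\]
The differential of $\Theta$ at $z$ is the positive definite matrix $\sum_j t_j(z)x_jx_j^\top$, with $t_j(z)=\sqrt{c_j}\,H(\scal{z}{u_j})$. Hence $\Theta$ is a diffeomorphism onto its image, and
\[
h(Y)=h(G)+\E\log\det\Big(\sum_j t_j(G)\,x_jx_j^\top\Big).
\]
The expectation is finite, because the logarithm of the determinant is at most $r\max_j|\log t_j(G)|$ in absolute value.

For a standard Gaussian $g$, we have $\E\,\ell(g)=\E\log\varphi(g)+\E\,T(g)=1-h(g)$. Also, $h(G)=rh(g)$. So \eqref{eq:iso} gives
\[
h(G)+\sum_j c_j\,\E\log t_j(G)=r+\frac12\sum_j c_j\log c_j.
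\]
Now apply Lemma \ref{lm:det}. For each pair $j,l$, apply Lemma \ref{lm:gauss} to $\scal{G}{u_j}$ and $\scal{G}{u_l}$, with $a=\frac12\log(c_j/c_l)$. The remainder is then at least $\frac{\sqrt2}{2\pi}\delta(x)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:vol}}

Let $K=\conv\{0,x_1,\dots,x_N\}$ and let $\|z\|=\inf\{s>0:z\in sK\}\in[0,\infty]$ be its gauge. Then
\begin{equation}\label{eq:gauge}
\int_{\R^r}e^{-\|z\|}\,\dd z=\int_0^\infty e^{-s}\vol_r(sK)\,\dd s=V(x),
\end{equation}
so $q(z)=e^{-\|z\|}/V(x)$ is a probability density. The sum $Y=\sum_j c_jX_jx_j$ satisfies $\|Y\|\leq\sum_j c_jX_j$. By \eqref{eq:gibbs},
\[
h(Y)\leq\log V(x)+\E\|Y\|\leq\log V(x)+r.
\]
Combining this with Theorem \ref{thm:ent} proves the corollary.\hfill$\square$

\subsection{Proof of \eqref{eq:lower} and Theorem \ref{thm:min}}

Fix an integer $m\geq1$. For $0\leq\theta\leq1$, let $\eta(\theta)$ be the gap between the logarithm and its chord over $[m,m+1]$. By partial fractions,
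\begin{equation}\label{eq:eta}
\begin{split}
\eta(\theta)&=\log(m+\theta)-\log m-\theta\log\Big(1+\frac1m\Big)\\
&=\theta(1-\theta)\int_m^\infty\frac{\dd u}{u(u+1)(u+\theta)}.
\end{split}
\end{equation}
We shall also need the quantity
\[
J_m=\int_m^\infty\frac{\dd u}{u(u+1)^2}=\log\Big(1+\frac1m\Big)-\frac1{m+1}.
\]

If $\delta(x)=0$ and $1/c_j\in[m,m+1]$ for all $j$, then the numbers $1/c_j$ have to be integers. The next lemma is a quantitative form of this observation.

\begin{lemma}\label{lm:round}
Let $x$ be an isotropic system with $1/c_j=m+\theta_j$, where $\theta_j\in[0,1]$ for all $j$. Then
\[
\sum_j c_j\,\eta(\theta_j)\leq0.444\,\delta(x).
\]
\end{lemma}

\begin{proof}
\emph{Case $m=1$.} Here $\theta_j=(1-c_j)/c_j$. The matrix $I-P$ is positive semidefinite, so $p_{jl}^2\leq(1-c_j)(1-c_l)$ for $j\neq l$. Thus
\[
|\rho_{jl}|\leq\sqrt{\theta_j\theta_l}\leq\frac{\theta_j+\theta_l}{2},\qquad j\neq l.
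\]
By symmetry in $j,l$ and \eqref{eq:iso},
\[
\delta(x)\geq\sum_j(1-\theta_j)\sum_{l\neq j}p_{jl}^2=\sum_j(1-\theta_j)\,c_j(1-c_j)=\sum_j c_j\,\frac{\theta_j(1-\theta_j)}{1+\theta_j}.
\]
On the other hand, $\frac{1+\theta}{u+\theta}\leq\frac{2}{u+1}$ for $u\geq1$. So \eqref{eq:eta} gives $\eta(\theta)\leq2J_1\frac{\theta(1-\theta)}{1+\theta}$, and $2J_1=2\log2-1<0.39$.

\emph{Case $m\geq2$.} The function $\chi(s)=s(1-\sqrt s)$ is concave on $[0,1]$ and vanishes at both endpoints. Fix $j$. By \eqref{eq:iso}, the numbers $c_l\rho_{jl}^2$, $l\leq N$, add up to $1$. Hence
\[
\sum_l\rho_{jl}^2=\sum_l c_l\rho_{jl}^2(m+\theta_l)=m+\bar\theta_j,\qquad\text{where}\quad\bar\theta_j=\sum_l c_l\rho_{jl}^2\theta_l\in[0,1].
\]
On the polytope $\{s\in[0,1]^N:\sum_l s_l=m+\bar\theta_j\}$, the concave function $\sum_l\chi(s_l)$ attains its minimum at a vertex. A vertex has at most one non-integer coordinate, so this minimum equals $\chi(\bar\theta_j)$. Together with Jensen's inequality, this gives
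\[
\sum_l\chi(\rho_{jl}^2)\geq\chi(\bar\theta_j)\geq\sum_l c_l\rho_{jl}^2\,\chi(\theta_l).
\]
Multiply by $c_j$ and sum over $j$. Since $c_l\geq\frac1{m+1}$ and $\sum_j c_j\rho_{jl}^2=1$, we obtain
\begin{equation}\label{eq:delta}
\delta(x)=\sum_{j,l}c_jc_l\,\chi(\rho_{jl}^2)\geq\frac1{m+1}\sum_l c_l\,\chi(\theta_l).
\end{equation}

To compare $\eta$ with $\chi$, we use the inequality
\[
(1+t)(u+1)\leq2.05\,(u+t^2),\qquad 0\leq t\leq1,\ u\geq2.
\]
The difference of the two sides increases with $u$, and at $u=2$ it equals $2.05t^2-3t+1.1$, which has negative discriminant. Taking $t=\sqrt\theta$ and writing $\theta(1-\theta)=\chi(\theta)(1+\sqrt\theta)$, we get from \eqref{eq:eta} that $\eta(\theta)\leq2.05\,J_m\,\chi(\theta)$. Finally, $(m+1)J_m=(m+1)\log(1+\frac1m)-1$ decreases with $m$, so
\[
2.05\,(m+1)J_m\leq2.05\,\big(3\log\tfrac32-1\big)=0.4436\ldots.
\]
In view of \eqref{eq:delta}, the proof is complete.
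\end{proof}

\begin{remark}\label{rem:eta}
If $N/r=m+\theta$ with $m=\lfloor N/r\rfloor$, then $(N/r)^r=\Pi(N,r)\,e^{r\eta(\theta)}$. By \eqref{eq:eta}, $\eta(\theta)\leq\frac1{8m^2}$. This justifies Remark \ref{rem:gap}.
\end{remark}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $m=\lfloor N/r\rfloor$ and $\lambda=1+\frac1m$. We first pass to a system covered by Lemma \ref{lm:round}. (Comparisons of this kind were used for sections of the cube in \cite{IT}.) Consider all finite systems $x'$ made of the vectors $x_j$, with repetitions and omissions allowed, and write $N'$ for the number of terms of $x'$. Since $D(x')$ grows at most polynomially in $N'$, the quantity $D(x')\lambda^{-N'}$ attains its maximum, which is positive. Fix a maximiser $x'$, choosing $x'=x$ if $x$ itself is one. Clearly $V(x')\leq V(x)$.

An invertible linear map multiplies $D$ and $V^2$ by the same factor, so we may assume that $x'$ is isotropic. Let $c_j$ be the squared lengths of its vectors. Deleting the $j$-th vector multiplies $D$ by $1-c_j$, and adding another copy of it multiplies $D$ by $1+c_j$. By maximality, $(1-c_j)\lambda\leq1$ and $1+c_j\leq\lambda$, that is
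\begin{equation}\label{eq:range}
\frac1{m+1}\leq c_j\leq\frac1m.
\end{equation}

Write $1/c_j=m+\theta_j$. Then $\sum_j c_j\theta_j=\sum_j(1-mc_j)=N'-mr$, so
\[
\sum_j c_j\log c_j=-r\log m-(N'-mr)\log\lambda-\sum_j c_j\,\eta(\theta_j).
\]
Since $\frac{\sqrt2}{\pi}-0.444>\frac1{200}$, Corollary \ref{cor:vol} and Lemma \ref{lm:round} give
\[
2\log V(x')\geq-r\log m-(N'-mr)\log\lambda+\frac{\delta(x')}{200}.
\]
Recalling that $D(x')=1$, we arrive at
\begin{equation}\label{eq:chain}
D(x)\lambda^{-N}\leq D(x')\lambda^{-N'}\leq m^r\lambda^{-mr}e^{-\delta(x')/200}\,V(x')^2\leq m^r\lambda^{-mr}\,V(x)^2.
\end{equation}
By \eqref{eq:Pi}, this is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $N=n+1$, $r=k+1$ and $E=F\oplus\R\one$. The vectors
\[
x_j=P_Ee_j=P_Fe_j+\frac1N\one
\]
form an isotropic system in $E$, so $D(x)=1$. The set $\conv\{0,x_1,\dots,x_N\}$ is a pyramid of height $N^{-1/2}$ over a translate of $P_F\Delta_n$. Hence
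\[
V(x)=\frac{k!}{\sqrt N}\,\vol_k(P_F\Delta_n),
\]
and the asserted inequality is \eqref{eq:lower}.

Suppose that $F$ comes from blocks of sizes $w_1,\dots,w_r$. Then the $x_j$ take $r$ mutually orthogonal values, of lengths $w_a^{-1/2}$, so $V(x)=(w_1\cdots w_r)^{-1/2}$. This proves the first formula in \eqref{eq:blocks}, and shows that balanced subspaces give equality.

Conversely, suppose that equality holds. Then \eqref{eq:chain} is a chain of equalities. In particular $x$ is a maximiser, so $x'=x$, \eqref{eq:range} holds and $\delta(x)=0$. The vectors $x_j$ therefore lie on $r$ mutually orthogonal lines, which split the indices into $r$ blocks. Since $\scal{x_j}{\one}=1$ for every $j$, vectors on the same line are equal. Thus every vector of $E$ is constant on each block, and by dimension $E$ consists of all such vectors. On a block of size $w$ we have $c_j=1/w$, so $w\in\{m,m+1\}$ by \eqref{eq:range}. Hence $F$ is balanced.
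\end{proof}

\subsection{Proof of \eqref{eq:upper} and Theorem \ref{thm:max}}

We split $\R^N$ according to which simplicial cone contains the sum $\sum_j\xi_jx_j$, and estimate the probability of each piece. This is in the spirit of the conditioning on an optimal basis in the work of Dyer, Frieze and McDiarmid \cite{DFM} on random linear programs. The laws of the $\xi_j$ are chosen so that the final integral is Gaussian.

\begin{proof}[Proof of \eqref{eq:upper}]
By linear invariance and the compactness of the set of isotropic systems, $V^2/D$ attains its maximum over spanning systems of $N$ vectors. Let $x$ be an isotropic maximiser, let $V=V(x)$, and let $c_j=|x_j|^2$ (zero vectors are allowed here).

Triangulate those facets of $\conv\{0,x_1,\dots,x_N\}$ which do not contain the origin, without adding vertices. This gives a family $\mathcal T$ of $r$-element sets $B\subset\{1,\dots,N\}$ with the following properties. Each $x_B=(x_j)_{j\in B}$ is a basis, the open cones $C_B=\{\sum_{j\in B}t_jx_j:t_j>0\}$ are pairwise disjoint, and
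\[
V=\sum_{B\in\mathcal T}|\det x_B|.
\]

\emph{Step 1: the first order condition.} Let $\pi_j=V^{-1}\sum_{B\ni j}|\det x_B|$. Replace $x_j$ by $sx_j$, where $s>0$. The determinant $D$ becomes $1+(s^2-1)c_j$. The rescaled simplices lie in the closures of the same cones and inside the new convex hull, so the new value of $V$ is at least $V(1+(s-1)\pi_j)$. By maximality,
\[
1+(s-1)\pi_j\leq\sqrt{1+(s^2-1)c_j}.
\]
The two sides agree at $s=1$, and hence so do their derivatives. Thus $\pi_j=c_j$. Writing $b_j=1-c_j$, we have
\begin{equation}\label{eq:marg}
\frac1V\sum_{B\in\mathcal T,\ j\notin B}|\det x_B|=b_j.
\end{equation}

\emph{Step 2: a partition.} Let $d=N-r$. Choose $y_1,\dots,y_N\in\R^d$ so that the vectors $(x_j,y_j)$ form an orthonormal basis of $\R^N$. Then
\[
|y_j|^2=b_j,\qquad \sum_j y_jy_j^\top=I,\qquad \sum_j x_jy_j^\top=0,\qquad \sum_j b_j=d.
\]
For $B\in\mathcal T$, consider the linear map $\R^B\times\R^d\ni(t,z)\mapsto\xi\in\R^N$ given by
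\[
\xi_j=t_j+\scal{y_j}{z}\quad(j\in B),\qquad \xi_j=\scal{y_j}{z}\quad(j\notin B).
\]
We have $\sum_j\xi_jx_j=\sum_{j\in B}t_jx_j$ and $\sum_j\xi_jy_j=z+\sum_{j\in B}t_jy_j$. So this map has Jacobian $|\det x_B|$, and it takes $(0,\infty)^B\times\R^d$ onto the set
\[
\Omega_B=\Big\{\xi\in\R^N:\ \sum_j\xi_jx_j\in C_B\Big\}.
\]
The sets $\Omega_B$, $B\in\mathcal T$, are pairwise disjoint.

\emph{Step 3: the choice of the measure.} Let $\xi_1,\dots,\xi_N$ be independent random variables. If $b_j>0$, let
\[
\pp(\xi_j>s)=Q\big(s/\sqrt{b_j}\big)^{b_j},
\]
so that $\xi_j$ has density $\sqrt{b_j}\,H(s/\sqrt{b_j})\,Q(s/\sqrt{b_j})^{b_j}$. If $b_j=0$, let $\xi_j$ be standard exponential. In the latter case $y_j=0$, and $j$ belongs to every $B\in\mathcal T$ by \eqref{eq:marg}. Such an index contributes the factor $\pp(\xi_j>0)=1$ below, and we omit it from all products.

Put $z_j=\scal{y_j}{z}/\sqrt{b_j}$. Changing variables as in Step 2 and integrating out $t$, we get
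\[
1\geq\sum_{B\in\mathcal T}\pp(\xi\in\Omega_B)=\int_{\R^d}\prod_jQ(z_j)^{b_j}\sum_{B\in\mathcal T}|\det x_B|\prod_{j\notin B}\big(\sqrt{b_j}\,H(z_j)\big)\,\dd z.
\]
By the weighted AM--GM inequality and \eqref{eq:marg}, the inner sum is at least $V\prod_j\big(\sqrt{b_j}\,H(z_j)\big)^{b_j}$. Since $QH=\varphi$, $\sum_j b_jz_j^2=|z|^2$ and $\sum_j b_j=d$, it follows that
\[
1\geq V\prod_j b_j^{b_j/2}\int_{\R^d}\prod_j\varphi(z_j)^{b_j}\,\dd z=V\prod_j b_j^{b_j/2}.
\]
The convexity of $b\log b$ gives $\sum_j b_j\log b_j\geq d\log(d/N)$. Therefore $V^2\leq(N/d)^d$, which is \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The vectors $x_j=P_{F'}e_j$ form an isotropic system in $F'$ and add up to $0$. So their convex hull contains the origin, and
\[
V(x)=(n-k)!\,\vol_{n-k}(P_{F'}\Delta_n).
\]
The bound is now \eqref{eq:upper} with $N=n+1$ and $r=n-k$.

Let $F'$ be the complement of a subspace coming from blocks of sizes $w_1,\dots,w_{k+1}$. Then $P_{F'}\Delta_n$ is the convex hull of centred copies of $\Delta_{w_1-1},\dots,\Delta_{w_{k+1}-1}$ lying in mutually orthogonal subspaces. Its gauge is the sum of their gauges, so the integral in \eqref{eq:gauge} factorises. The factors are $(w_a-1)!\,\vol_{w_a-1}(\Delta_{w_a-1})=\sqrt{w_a}$. This proves the second formula in \eqref{eq:blocks}, and gives equality when all the $w_a$ are equal to $\frac{n+1}{k+1}$.
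\end{proof}

\end{document}
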